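\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\PP}{\mathscr{P}_2(\mathbb{R}^d)}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Non-smooth radial interaction potentials]
{A short proof of the gradient flow theorem for non-smooth radial interaction potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 35Q70, 49J52}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Carrillo, Lisini and Mainini: for a convex radial
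potential $W$ with at most quadratic growth, the Wasserstein gradient flow of the interaction
energy is well posed and has velocity $-\partial^oW*\mu$, however many points of
non-differentiability $W$ has. The velocity is identified by computing a single one-sided
derivative of the energy, with no regularization and no compactness argument. The same method
describes the strong subdifferential for general $\lambda$-convex potentials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\rd$ with finite second moment, thought of as a cloud of
particles which interact in pairs through a potential $\bW:\rd\times\rd\to\R$. Its energy is
\begin{equation}\label{energy}
\W(\mu):=\frac12\iint \bW(x,y)\,d\mu(x)\,d\mu(y).
\end{equation}
The standing hypotheses are:
\begin{itemize}
\item[\it i)] $\bW(x,y)=\bW(y,x)$;
\item[\it ii)] $\bW$ is $\lambda$-convex for some $\lambda\in\R$, that is,
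$\bW(x,y)-\frac\lambda2(|x|^2+|y|^2)$ is convex;
\item[\it iii)] $\bW(x,y)\le C(1+|x|^2+|y|^2)$ for some $C>0$.
\end{itemize}
By {\it ii)}, $\bW$ also has a quadratic lower bound, so $\W$ is finite. Our main concern is the
convex radial case:
\begin{itemize}
\item[\it iv)] $\bW(x,y)=W(x-y)=w(|x-y|)$, with $W:\rd\to\R$ convex.
\end{itemize}
In this case $\lambda=0$; a positive value is impossible, as $\bW$ is constant on the diagonal.
For a $\lambda$-convex function $V$ on $\R^k$, we write $p\in\partial V(z)$ if
\begin{equation}\label{subgrad}
V(z')-V(z)\ge\la p,z'-z\ra+\frac\lambda2|z'-z|^2\qquad\text{for all }z'\in\R^k,
\end{equation}
and $\partial^oV(z)$ is the shortest such vector. Under {\it iv)} the evolution to be studied is
\begin{equation}\label{pde}
\partial_t\mu(t)-\dv\big((\partial^oW*\mu(t))\,\mu(t)\big)=0,\qquad \mu(0)=\mu_0.
\end{equation}
Solutions can concentrate in finite time \cite{BCL,CDFLS}, so the values of the force at the
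points where $W$ is not differentiable matter.

The interpretation of such equations as gradient flows for the Wasserstein distance originates in
\cite{JKO,O}, and the general theory is in \cite{AGS}. There the velocity is the opposite of
$\partial^o\W(\mu)$, the element of minimal norm in the Wasserstein subdifferential. The problem
is to compute this element. Carrillo, Di Francesco, Figalli, Laurent and Slep\v{c}ev \cite{CDFLS}
did so when $W$ is $C^1$ away from the origin. They differentiate the energy along the
perturbations $(\id+ts)_\#\mu$, for arbitrary test fields $s$, as in \cite[\S10.4]{AGS}. If $W$
has other singularities, this derivative is no longer linear in $s$.

Carrillo, Lisini and Mainini \cite{CLM} treated arbitrary singularities in two stages. First they
represent $\partial^o\W(\mu)$ by an unknown selection of $\partial\bW$. This uses Moreau--Yosida
regularization, minimizing movements, plan subdifferentials and a compactness argument. Then, in
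the radial case, they minimize over selections by expanding the norm around each point of $\rd$.
We know of no other proof of their result. (Statements of \cite{CLM} are quoted from the arXiv
version, the only one we have consulted.)

\subsection*{The main results}
We reprove the main theorem of \cite{CLM} without either stage. The terms used in the statement
are defined in Section \ref{sec:framework}.

\begin{theorem}[Carrillo--Lisini--Mainini]\label{main}
Assume {\it iii)} and {\it iv)}.
\begin{itemize}
\item[(a)] For every $\mu\in\PP$ one has $\partial^o\W(\mu)=\partial^oW*\mu$.
\item[(b)] For every $\mu_0\in\PP$ there is exactly one gradient flow solution of \eqref{pde}.
It satisfies
\begin{equation}\label{energyidentity}
\W(\mu(b))+\int_a^b\!\!\int|\partial^oW*\mu(t)|^2\,d\mu(t)\,dt=\W(\mu(a)),
\qquad 0\le a\le b<\infty,
\end{equation}
and the Wasserstein distance between two gradient flow solutions is nonincreasing in time.
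\end{itemize}
\end{theorem}

The idea is that one test field is enough, namely $s=-\partial^oW*\mu$ itself. Since
$\partial^oW*\mu$ is a monotone field, this perturbation does not increase, to first order, the
distance between any two particles. Hence only the \emph{left} derivative of $w$ enters the
variation of the energy, and the left derivative is precisely $|\partial^oW|$. The energy
therefore decreases at the rate $\int|\partial^oW*\mu|^2d\mu$, which rules out any shorter
subgradient.

The comparison between a rate of descent and the norm of a subgradient comes from
\cite{AGS,CDFLS}. The monotonicity inequality \eqref{monotone} and the proof of \eqref{strong}
below already occur in \cite[Theorems 4.5 and 3.1]{CLM}. What we add is the choice of the
direction and the one-sided computation.

Part (b) follows from (a) and \cite[Theorem 11.2.1]{AGS}, which is how \cite{CLM} concludes. To
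avoid relying on that theorem, we also derive (b) directly, by solving an ordinary differential
equation in $L^2(\mu_0;\rd)$. Such Hilbertian liftings are well known: see \cite{BCDP} for
interaction equations on the line and \cite{CSS} for a general theory.

The method also applies without {\it iv)}.

\begin{theorem}\label{general}
Assume {\it i)--iii)} and let $\mu\in\PP$. The strong subdifferential $\partial_S\W(\mu)$ consists
exactly of the fields
\begin{equation}\label{selection}
x\mapsto\frac12\int\big(\eta^1(x,y)+\eta^2(y,x)\big)\,d\mu(y),
\end{equation}
where $(\eta^1,\eta^2)$ is a Borel selection of $\partial\bW$. The one of least
$L^2(\mu;\rd)$ norm is $\partial^o\W(\mu)$.
\end{theorem}

This contains \cite[Theorems 3.1 and 3.4]{CLM}. It plays no role in the proof of
Theorem~\ref{main}.

\subsection*{Plan of the paper}
Section \ref{sec:framework} collects the definitions. Section \ref{sec:minimal}, which quotes no
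outside result, proves Theorem \ref{main}(a). Section \ref{sec:flow} proves Theorem
\ref{main}(b). Section \ref{sec:general} contains the proof of Theorem \ref{general} and two
examples. In the Appendix we prove, for completeness, a classical lemma on flows in Hilbert
spaces.

\section{Wasserstein subdifferential and gradient flow solutions}\label{sec:framework}

\subsection{Optimal transport framework}
Let $\PP$ be the set of Borel probability measures on $\rd$ with finite second moment. We write
$\la\cdot,\cdot\ra_\mu$ and $\|\cdot\|_\mu$ for the scalar product and norm of $L^2(\mu;\rd)$, and
$X_\#\mu$ for the image of $\mu$ under a map $X$. The set of couplings of $\mu$ and $\nu$ is
$\Gamma(\mu,\nu)$. The Wasserstein distance is given by
\[
d_W^2(\mu,\nu):=\min_{\gamma\in\Gamma(\mu,\nu)}\int|x-y|^2\,d\gamma(x,y),
\]
and $\Gamma_o(\mu,\nu)$ is the set of minimizers. For square integrable maps $X,Y$ on a
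probability space with measure $m$, the coupling $(X,Y)_\#m$ shows that
\begin{equation}\label{coupling}
d_W(X_\#m,Y_\#m)\le\|X-Y\|_{L^2(m)}.
\end{equation}
The next definition is the one used in \cite{CLM}.

\begin{defi}[\textbf{Subdifferentials}]
A field $\zeta\in L^2(\mu;\rd)$ belongs to $\partial\W(\mu)$ if, for every $\nu\in\PP$,
\begin{equation}\label{subdiff}
\W(\nu)-\W(\mu)\ge\int\Big(\la\zeta(x),y-x\ra+\frac\lambda2|y-x|^2\Big)\,d\gamma(x,y)
\end{equation}
for some $\gamma\in\Gamma_o(\mu,\nu)$. It belongs to $\partial_S\W(\mu)$ if \eqref{subdiff} holds
for all $\nu\in\PP$ and all $\gamma\in\Gamma(\mu,\nu)$. The element of minimal norm of
$\partial\W(\mu)$ is denoted by $\partial^o\W(\mu)$; our proofs show that it exists and is unique.
\end{defi}

By the Cauchy--Schwarz inequality, every $\zeta\in\partial\W(\mu)$ satisfies
\begin{equation}\label{slope}
\W(\mu)-\W(\nu)\le\|\zeta\|_\mu\,d_W(\mu,\nu)+\frac{|\lambda|}2\,d_W^2(\mu,\nu).
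\end{equation}
For $s\in L^2(\mu;\rd)$ we define the rate of descent along $-s$, when the limit exists, by
\[
D_\mu(s):=\lim_{t\downarrow0}\frac{\W(\mu)-\W\big((\id-ts)_\#\mu\big)}{t}.
\]

\subsection{The gradient flow solution}
A locally absolutely continuous curve in $(\PP,d_W)$ has, for a.e.\ $t$, a metric derivative
$|\mu'|(t):=\lim_{h\to0}d_W(\mu(t+h),\mu(t))/|h|$.

\begin{defi}[\textbf{Gradient flow solution}]\label{def:flow}
A curve $\mu:[0,\infty)\to\PP$ is a gradient flow solution if it is absolutely continuous on each
$[0,T]$, with $|\mu'|\in L^2(0,T)$, and there is a Borel field $v$ such that
\begin{gather}
\partial_t\mu(t)+\dv(v(t)\mu(t))=0\quad\text{in }\mathcal D'((0,\infty)\times\rd),
\label{continuity}\\
\|v(t)\|_{\mu(t)}=|\mu'|(t)\quad\text{for a.e. }t>0,\label{speed}
\end{gather}
and $v(t)=-\partial^o\W(\mu(t))$ for a.e.\ $t>0$.
\end{defi}

We quote one fact on absolutely continuous curves. It does not involve the energy, and we need it
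only for uniqueness and contraction.

\begin{pro}[{\cite[Propositions 8.4.5 and 8.4.6]{AGS}}]\label{tangent}
If a locally absolutely continuous curve in $\PP$ and a Borel field $v$ satisfy
\eqref{continuity} and \eqref{speed}, then for a.e.\ $t>0$
\[
d_W\big(\mu(t+h),(\id+hv(t))_\#\mu(t)\big)=o(h)\qquad\text{as }h\to0.
\]
\end{pro}

\section{The element of minimal norm in the radial case}\label{sec:minimal}

We begin with a test for minimality, valid under {\it i)--iii)}.

\begin{lem}\label{criterion}
If $\xi\in\partial_S\W(\mu)$ and $D_\mu(\xi)=\|\xi\|_\mu^2$, then $\xi$ is the unique element of
minimal norm in $\partial\W(\mu)$.
\end{lem}

\begin{proof}
Let $\zeta\in\partial\W(\mu)$. Apply \eqref{slope} to $\nu=(\id-t\xi)_\#\mu$, for which
$d_W(\mu,\nu)\le t\|\xi\|_\mu$. Dividing by $t$ and letting $t\downarrow0$ gives
$\|\xi\|_\mu^2\le\|\zeta\|_\mu\|\xi\|_\mu$, so $\xi$ has minimal norm. Since $\xi$ satisfies
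\eqref{subdiff} for every coupling, $\frac12(\xi+\zeta)$ also lies in $\partial\W(\mu)$. If
$\|\zeta\|_\mu=\|\xi\|_\mu$, the parallelogram law then forces $\zeta=\xi$.
\end{proof}

In the rest of this section and in the next one we assume {\it iii)} and {\it iv)}. We may take
$w(r)=W(re_1)$ for $r\in\R$. This function is convex and even, so its left derivative $w'_-$ is
nonnegative on $(0,\infty)$. Define an odd Borel map by
\[
\eta(z):=w'_-(|z|)\frac z{|z|}\quad\text{for }z\ne0,\qquad\eta(0):=0.
\]
Since $w'_-(r)\le(w(2r+1)-w(0))/(r+1)$, hypothesis {\it iii)} gives $|\eta(z)|\le L(1+|z|)$ for
some constant $L$.

\begin{lem}\label{pointwise}
One has $\eta=\partial^oW$. Moreover, if $z\neq0$ and $\la z,h\ra\ge0$, then
\begin{equation}\label{inward}
\lim_{t\downarrow0}\frac{W(z)-W(z-th)}t=\la\eta(z),h\ra.
\end{equation}
\end{lem}

\begin{proof}
We have $|z-th|=|z|-ct+o(t)$ with $c=\la z,h\ra/|z|\ge0$. As $w$ is locally Lipschitz,
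\[
W(z-th)=w(|z|-ct)+o(t)=W(z)-ct\,w'_-(|z|)+o(t),
\]
which is \eqref{inward}. Next, $\partial^oW(0)=0$, because $W$ is minimal at the origin. For
$z\neq0$,
\[
W(z')-W(z)\ge w'_-(|z|)\,(|z'|-|z|)\ge\la\eta(z),z'-z\ra,
\]
so $\eta(z)\in\partial W(z)$. If $p\in\partial W(z)$, then $W(z)-W(z-tz)\le t\la p,z\ra$, and
\eqref{inward} with $h=z$ gives $|\eta(z)|\le|p|$.
\end{proof}

For $\mu\in\PP$ put $\xi_\mu:=\eta*\mu$. This Borel field is defined at every point, and
\begin{equation}\label{growth}
|\xi_\mu(x)|\le L\Big(1+|x|+\int|y|\,d\mu(y)\Big),
\end{equation}
so $\xi_\mu\in L^2(\mu;\rd)$. Theorem \ref{main}(a) follows at once from Lemma \ref{criterion} and
the next statement.

\begin{pro}\label{key}
For all $\mu,\nu\in\PP$ and all $\gamma\in\Gamma(\mu,\nu)$,
\begin{gather}
\W(\nu)-\W(\mu)\ge\int\la\xi_\mu(x),y-x\ra\,d\gamma(x,y),\label{strong}\\
D_\mu(\xi_\mu)=\|\xi_\mu\|_\mu^2.\label{descent}
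\end{gather}
\end{pro}

\begin{proof}
Since $\eta$ is odd, Fubini's theorem gives, for every $u\in L^2(\gamma;\rd)$,
\begin{equation}\label{symmetrize}
\frac12\iint\la\eta(x-x'),u(x,y)-u(x',y')\ra\,d\gamma(x,y)\,d\gamma(x',y')
=\int\la\xi_\mu(x),u(x,y)\ra\,d\gamma(x,y).
\end{equation}
To obtain \eqref{strong}, integrate the inequality
\[
W(y-y')-W(x-x')\ge\la\eta(x-x'),(y-x)-(y'-x')\ra
\]
against $\frac12\gamma\times\gamma$ and use \eqref{symmetrize} with $u=y-x$.

To prove \eqref{descent}, fix $x,x'\in\rd$ and set $z=x-x'$ and $h=\xi_\mu(x)-\xi_\mu(x')$.
Subgradients of a convex function are monotone, hence
\begin{equation}\label{monotone}
\la z,h\ra=\int\big\la(x-y)-(x'-y),\,\eta(x-y)-\eta(x'-y)\big\ra\,d\mu(y)\ge0.
\end{equation}
Thus \eqref{inward} holds if $z\ne0$. It also holds if $z=0$, since then $h=0$. For $0<t\le1$,
convexity places the quotient in \eqref{inward} between $W(z)-W(z-h)$ and $\la\eta(z),h\ra$. Both
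bounds are $\mu\times\mu$-integrable functions of $(x,x')$. By dominated convergence,
\[
D_\mu(\xi_\mu)=\frac12\iint\la\eta(x-x'),\xi_\mu(x)-\xi_\mu(x')\ra\,d\mu(x)\,d\mu(x'),
\]
and this equals $\|\xi_\mu\|_\mu^2$ by \eqref{symmetrize} with $u=\xi_\mu(x)$.
\end{proof}

\section{Existence and uniqueness of the flow}\label{sec:flow}

The next lemma is an easy case of the classical theory of gradient flows in Hilbert spaces
\cite[Chapitre III]{B}. A proof is given in the Appendix.

\begin{lem}\label{hilbert}
Let $H$ be a real Hilbert space. Suppose that $F:H\to\R$, $A:H\to H$ and a constant $K$ satisfy,
for all $X,Y\in H$,
\begin{gather}
\|A(X)\|\le K(1+\|X\|),\label{H1}\\
F(Y)-F(X)\ge\la A(X),Y-X\ra,\label{H2}\\
\lim_{s\downarrow0}\frac{F(X)-F(X-sA(X))}s=\|A(X)\|^2.\label{H3}
\end{gather}
Then every $X_0\in H$ is the starting point of a curve $X:[0,\infty)\to H$ such that $X$ and
$F\circ X$ are Lipschitz on bounded intervals and, almost everywhere,
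\[
X'=-A(X),\qquad(F\circ X)'=-\|A(X)\|^2.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}(b)]
\emph{Existence.} On $H=L^2(\mu_0;\rd)$ define
\[
F(X):=\W(X_\#\mu_0),\qquad A(X):=\xi_{X_\#\mu_0}\circ X.
\]
Then \eqref{H1} follows from \eqref{growth}, \eqref{H2} is \eqref{strong} for
$\gamma=(X,Y)_\#\mu_0$, and \eqref{H3} is \eqref{descent}. Let $X$ be the curve of Lemma
\ref{hilbert} starting at $\id$, and set
\[
\mu(t):=X(t)_\#\mu_0,\qquad v(t):=-\xi_{\mu(t)}=-\partial^o\W(\mu(t)).
\]
By \eqref{coupling}, the curve $\mu$ is Lipschitz on bounded intervals and
$|\mu'|(t)\le\|X'(t)\|=\|v(t)\|_{\mu(t)}$ a.e. The field $v$ is Borel in $(t,x)$, since $\eta$ is
Borel and $\mu$ is continuous.

The formula for $(F\circ X)'$ says that $\frac d{dt}\W(\mu(t))=-\|v(t)\|^2_{\mu(t)}$ a.e., which
gives \eqref{energyidentity}. Apply \eqref{slope} to the pair $\mu(t)$, $\mu(t+h)$, divide by $h$
and let $h\downarrow0$. This yields $\|v(t)\|_{\mu(t)}^2\le\|v(t)\|_{\mu(t)}|\mu'|(t)$ a.e., and
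\eqref{speed} follows.

Finally, let $\varphi\in C_c^\infty((0,\infty)\times\rd)$. The function
$(t,Y)\mapsto\int\varphi(t,Y)\,d\mu_0$ is Lipschitz and differentiable on $(0,\infty)\times H$,
because the first and second derivatives of $\varphi$ are bounded. By the chain rule,
\[
\frac d{dt}\int\varphi(t,X(t))\,d\mu_0=\int\big(\partial_t\varphi+\la\nabla\varphi,v(t)\ra\big)\,d\mu(t)
\quad\text{for a.e. }t.
\]
Integration in $t$ gives \eqref{continuity}, which is equation \eqref{pde}.

\emph{Contraction and uniqueness.} Let $\mu$ and $\nu$ be gradient flow solutions. By part (a),
their velocities are $-\xi_{\mu(t)}$ and $-\xi_{\nu(t)}$. Put $\delta(t)=d_W(\mu(t),\nu(t))$. Fix a
time $t$ at which Proposition \ref{tangent} applies to both curves, and take
$\gamma\in\Gamma_o(\mu(t),\nu(t))$. Adding \eqref{strong} to the same inequality with the two
measures exchanged, we find
\[
\int\la\xi_{\mu(t)}(x)-\xi_{\nu(t)}(y),x-y\ra\,d\gamma(x,y)\ge0.
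\]
Therefore, by Proposition \ref{tangent} and \eqref{coupling}, as $h\downarrow0$,
\[
\delta^2(t+h)\le\int\big|x-y-h\big(\xi_{\mu(t)}(x)-\xi_{\nu(t)}(y)\big)\big|^2\,d\gamma(x,y)+o(h)
\le\delta^2(t)+o(h).
\]
Since $\delta^2$ is absolutely continuous on each $[0,T]$, it is nonincreasing. In particular
$\mu(0)=\nu(0)$ implies $\mu=\nu$.
\end{proof}

\section{General potentials}\label{sec:general}

We now assume only {\it i)--iii)}, and write $z=(x,y)$. Since $|\bW|$ grows at most quadratically,
\eqref{subgrad} with $z'=z+(1+|z|)p/|p|$ gives a constant $L$ such that
\begin{equation}\label{linear}
|p|\le L(1+|z|)\qquad\text{for all }p\in\partial\bW(z).
\end{equation}
We use two standard facts. The first is the formula for directional derivatives
\cite[Theorem 23.4]{R}, which, applied to $\bW-\frac\lambda2|\cdot|^2$, reads
\begin{equation}\label{directional}
\lim_{t\downarrow0}\frac{\bW(z)-\bW(z-th)}t=\min_{p\in\partial\bW(z)}\la p,h\ra.
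\end{equation}
The second is that, if $h=h(z)$ is Borel, some Borel selection of $\partial\bW$ attains this
minimum for every $z$. This is the measurable maximum theorem \cite[Theorem 18.19]{AB}, which
applies because $\partial\bW$ is upper semicontinuous with nonempty compact values.

\begin{proof}[Proof of Theorem \ref{general}]
The Borel selections of $\partial\bW$ form a nonempty convex subset of
$L^2(\mu\times\mu;\R^{2d})$. It is bounded by \eqref{linear}. It is closed, as one sees by passing
to an a.e.\ convergent subsequence and modifying the limit on a null set. Hence it is weakly
compact. Formula \eqref{selection} defines a bounded linear operator $B$ with values in
$L^2(\mu;\rd)$, so the set $\mathcal S$ of the fields \eqref{selection} is convex and weakly
compact. By Fubini's theorem,
\begin{equation}\label{adjoint}
\la B(\eta^1,\eta^2),s\ra_\mu=\frac12\int\big(\la\eta^1(x,y),s(x)\ra+\la\eta^2(x,y),s(y)\ra\big)
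\,d(\mu\times\mu).
\end{equation}
Integrating \eqref{subgrad} for $\bW$ against $\frac12\gamma\times\gamma$, as in the proof of
\eqref{strong}, gives $\mathcal S\subset\partial_S\W(\mu)$.

Let $s\in L^2(\mu;\rd)$ and $h(z)=(s(x),s(y))$. By \eqref{linear}, the quotient in
\eqref{directional} is bounded in absolute value by $L(1+|z|+|h|)|h|$ for $t\le1$. Dominated
convergence, the existence of a minimizing selection and \eqref{adjoint} give
\begin{equation}\label{support}
D_\mu(s)=\min_{\xi\in\mathcal S}\la\xi,s\ra_\mu.
\end{equation}
If $\zeta\in\partial_S\W(\mu)$, then \eqref{subdiff} with $\gamma=(\id,\id-ts)_\#\mu$ shows that
$D_\mu(s)\le\la\zeta,s\ra_\mu$ for every $s$. By \eqref{support}, no hyperplane strictly separates
$\zeta$ from $\mathcal S$, so $\zeta\in\mathcal S$.

Lastly, let $\xi_0$ be the projection of $0$ onto $\mathcal S$. Then
$\la\xi,\xi_0\ra_\mu\ge\|\xi_0\|_\mu^2$ for all $\xi\in\mathcal S$, so \eqref{support} gives
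$D_\mu(\xi_0)=\|\xi_0\|^2_\mu$. By Lemma \ref{criterion}, $\xi_0=\partial^o\W(\mu)$.
\end{proof}

Two examples show that the form of Theorem \ref{general} cannot be improved.

\begin{example}
It is asked in \cite[Remark 3.3]{CLM} whether all subgradients have the form \eqref{selection}.
Theorem \ref{general} says that the strong ones do. The others need not, for the familiar reason
that divergence-free fields are orthogonal to optimal displacements \cite[\S8.5]{AGS}. Take $d=2$,
$\bW=0$ and $\mu$ uniform on the unit circle, and let $R_\theta$ be the rotation by the angle
$\theta$. If $\gamma\in\Gamma_o(\mu,\nu)$, rotating the first variable gives another coupling of
$\mu$ and $\nu$. So $\theta\mapsto\int\la R_\theta x,y\ra\,d\gamma$ is maximal at $0$, whence
$\int\la R_{\pi/2}x,y-x\ra\,d\gamma=0$. Thus $R_{\pi/2}\in\partial\W(\mu)$, while
\eqref{selection} only produces the zero field.
\end{example}

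\begin{example}
Even if $\bW(x,y)=W(x-y)$, the selection may have to depend on the pair $(x,y)$ and not just on
$x-y$. Take $d=1$, $W(z)=\frac12|z^2-1|$ (so that $\lambda=-2$) and
$\mu=\frac17\delta_{-1}+\frac47\delta_0+\frac27\delta_1$. Consider the selections $(p,-p)$ of
$\partial\bW$ with $p(x,y)=-p(y,x)\in\partial W(x-y)$. Then $p(1,-1)=2$, while $a=p(0,-1)$ and
$b=p(1,0)$ are arbitrary in $[-1,1]$. At the points $-1,0,1$ the field \eqref{selection} takes the
values
\[
-\tfrac47(1+a),\qquad\tfrac17(a-2b),\qquad\tfrac27(1+2b).
\]
They all vanish exactly when $a=-1$ and $b=-\frac12$, so $\partial^o\W(\mu)=0$. Convolution with an
odd selection of $\partial W$ corresponds to $a=b$, and never gives $0$. Hence the convolution
representation of $\partial^o\W(\mu)$ in \cite[Corollary 4.2]{CLM} does not hold for all
$\lambda$-convex potentials. Under {\it iv)} it does hold, by Theorem \ref{main}(a).
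\end{example}

\section{Appendix: the flow in a Hilbert space}

\begin{proof}[Proof of Lemma \ref{hilbert}]
We use the explicit Euler scheme. By \eqref{H1} and \eqref{H2}, $F$ is Lipschitz on bounded sets
and $\la A(X)-A(Y),X-Y\ra\ge0$. For $\tau>0$ let $X^0=X_0$ and $X^{k+1}=X^k-\tau A(X^k)$. For
$k\tau\le t<(k+1)\tau$ put
\[
\bar X_\tau(t)=X^k,\qquad X_\tau(t)=X^k-(t-k\tau)A(X^k).
\]
By \eqref{H1}, $1+\|X^k\|\le(1+K\tau)^k(1+\|X_0\|)$. So on $[0,T]$ we have
$\|A(\bar X_\tau)\|\le M:=Ke^{KT}(1+\|X_0\|)$ and $\|X_\tau-\bar X_\tau\|\le M\tau$. Monotonicity
and \eqref{H2} give, for $\sigma,\tau>0$, $Y\in H$ and a.e.\ $t\in[0,T]$,
\[
\frac12\frac d{dt}\|X_\tau-X_\sigma\|^2\le2M^2(\tau+\sigma),\qquad
\frac12\frac d{dt}\|X_\tau-Y\|^2\le F(Y)-F(\bar X_\tau)+M^2\tau.
\]
By the first inequality, $X_\tau$ converges as $\tau\downarrow0$, uniformly on bounded intervals,
to a curve $X$ which is Lipschitz on each of them. Almost every $t>0$ is a point of
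differentiability of both $X$ and $F\circ X$. Fix such a $t$ and write $V=X'(t)$ and $P=A(X(t))$.
Integrate the second inequality over $[t,t+h]$, let $\tau\downarrow0$, divide by $h$ and let
$h\downarrow0$. The result is
\begin{equation}\label{evi}
F(Y)-F(X(t))\ge\la-V,Y-X(t)\ra\qquad\text{for all }Y\in H.
\end{equation}
Taking $Y=X(t)-sP$ and using \eqref{H3}, we get $\|P\|^2\le-\la V,P\ra$. By \eqref{evi} and
\eqref{H2}, the function $r\mapsto F(X(r))-\la q,X(r)\ra$ has a minimum at $r=t$, both for $q=-V$
and for $q=P$. Hence
\[
(F\circ X)'(t)=-\|V\|^2=\la P,V\ra.
\]
It follows that $\|V+P\|^2=\la V,P\ra+\|P\|^2\le0$. Thus $V=-P$ and $(F\circ X)'(t)=-\|P\|^2$.
\end{proof}

\end{document}
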